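# Zero-bias anomalies and boson-assisted tunneling at large degeneracy: solution for arbitrary bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonequilibrium Anderson model with infinite Coulomb repulsion and one boson mode to leading order in the inverse level degeneracy $1/M$. The solution holds at zero temperature for any bias, level position, boson frequency and boson coupling. The dot switches between sharp Kondo singlets and metastable unscreened moments. Four explicit rates govern this switching and determine the spectral density and the current. We obtain the threshold laws of the boson satellites, a criterion for the inversion of the zero-bias anomaly, and a closed expression for the universal Kondo current at all voltages. The large-$M$ saddle point fails above a break-up voltage, equal to $T_K/\sqrt2$ for a symmetric junction in the Kondo limit.

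---

König, Schoeller and Schön [1] predicted that a boson mode adds satellites to the Kondo peak of a biased quantum dot. They also found that the zero-bias anomaly turns from a maximum into a minimum as the level is raised. Their resummation omits diagrams that are not small at low temperature, and it keeps the bosons in equilibrium. The satellites have since been studied by weak-coupling theory [2], by numerical solution of the noncrossing equations [3,4], and by functional renormalization [5]. Without bosons, there are controlled analytic results at both ends of the voltage range: the Fermi-liquid expansion to order $V^3$ [6,7] and the regime $V\gg T_K$ [8]. Large degeneracy supplies a small parameter for the region in between. It was used in equilibrium, also with phonons, by Gunnarsson and Schönhammer [9], and for time-dependent currents in a truncated basis [10]. Ratiani and Mitra [11] treated the biased dot without bosons by a saddle point and its fluctuations, for $V<T_K$. We know of no controlled analytic solution of this model that covers all voltages, with or without bosons.

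The aim of this letter is to give one for large $M$. The main result is the rate equation (13) with the rates (14), which yields the spectral density (15), (16) and the current (17). The boson is treated exactly, including its heating. The equilibrium singlet is due to Ref. [9]. What is new is its competition with a second family of long-lived states, which takes over at high bias. The approximation of Ref. [1] describes only this second family, and the saddle point of Ref. [11] only the singlet. Our derivation is an asymptotic expansion in $1/M$, controlled by power counting to all orders. We do not prove that it converges, and we claim no accuracy at $M=2$.

We use the one-mode model of Ref. [1] ($\hbar=e=k_B=1$),

$$
H=\sum_{km\alpha}\epsilon_{k\alpha}a^\dagger_{km\alpha}a_{km\alpha}+\epsilon_0\hat N+\omega d^\dagger d+\sqrt g\,\omega\hat N(d+d^\dagger)+\sum_{km\alpha}\big(T^\alpha_k a^\dagger_{km\alpha}c_m+{\rm h.c.}\big),
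\tag{1}
$$

where $m=1,\dots,M$, $\alpha=L,R$, and the dot charge $\hat N$ is restricted to 0 and 1. Let $\Gamma_\alpha=2\pi\sum_k|T^\alpha_k|^2\delta(E-\epsilon_{k\alpha})$, $\Gamma=\Gamma_L+\Gamma_R$ and $\kappa_\alpha=\Gamma_\alpha/\Gamma$. We take $M\to\infty$ at fixed $\Delta=M\Gamma/2\pi$. The bands have a large Lorentzian cutoff $D$, which survives only in one logarithm. At temperature $T=0$ and bias $V=\mu_L-\mu_R\ge0$ the reservoirs enter through

$$
f(E)=\sum_\alpha\kappa_\alpha\theta(\mu_\alpha-E),\qquad \bar f=1-f .
$$

We work in the oscillator eigenstates $|\nu\rangle$ of the occupied dot, with number operator $\hat\nu$. Their energies are $\epsilon_\nu=\epsilon+\nu\omega$, where $\epsilon=\epsilon_0-g\omega$. In this basis the Hamiltonian $h=\omega d^\dagger d$ of the empty dot is tridiagonal,

$$
h_{\nu\nu}=(\nu+g)\omega,\qquad h_{\nu,\nu+1}=-\omega\sqrt{g(\nu+1)} .
$$

Tunneling acts as the identity on the oscillator. For $g=0$ we keep only $\nu=0$.

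We expand in the tunneling on the Keldysh contour and count powers of $M$ as in equilibrium [12]. Along the contour the vertices alternately fill and empty the dot. A diagram with $L$ tunneling lines has $L$ occupied segments. Each line joins the start of a segment to the end of a segment, so the lines define a permutation. The spin is constant along each of its $c$ cycles. The diagram is therefore proportional to $\Gamma^LM^c\propto M^{-k}$, with $k=L-c$.

Now sum all self-energy insertions. The skeleton with $L=1$ has $k=0$. No other skeleton has a cycle of length one, since such a cycle is an insertion. Hence $k\ge L/2$, and each order contains finitely many skeletons. The value $k=1$ would require a transposition of two segments, which is again an insertion. All remaining skeletons thus have $k\ge2$.

The skeleton with $L=1$ gives the noncrossing equations [13], here for matrices in oscillator space [14]. The retarded propagators $B$ of the empty dot and $F$ of the occupied dot obey

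$$
\begin{aligned}
B(z)&=[z-h-\Sigma(z)]^{-1},&\Sigma(z)&=\Delta\int dE\,f(E)F(z+E),\\
F(z)&=[z-\epsilon-\omega\hat\nu-\Pi(z)]^{-1},&\Pi(z)&=\frac\Delta M\int dE\,\bar f(E)B(z-E).
\end{aligned}
\tag{2}
$$

Their spectral functions are $A_B=-{\rm Im}\,B/\pi$ and $A_F=-{\rm Im}\,F/\pi$. The stationary occupation spectra, with $N_F$ summed over spin, obey

$$
\begin{aligned}
N_B&=BS_BB^\dagger,&S_B(z)&=\frac\Delta M\int dE\,\bar f(E)N_F(z+E),\\
N_F&=FS_FF^\dagger,&S_F(z)&=\Delta\int dE\,f(E)N_B(z-E),
\end{aligned}
\tag{3}
$$

and $\int dz\,{\rm tr}(N_B+N_F)=1$. The spectral density per spin and the current [15] are

$$
\rho(E)=\int dz\,{\rm tr}\Big[N_B(z)A_F(z+E)+\frac1MN_F(z+E)A_B(z)\Big],\qquad
I=2\pi\Delta\kappa_L\kappa_R\int_{\mu_R}^{\mu_L}dE\,\rho(E).
\tag{4}
$$

The omitted skeletons change $\Sigma$, $S_B$, $S_F$ and $\rho$ at order $M^{-2}$, and $\Pi$ at order $M^{-3}$. We shall need these quantities only through order $M^{-1}$. The behavior of the omitted diagrams at long times is examined after Eq. (17).

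At leading order $\Pi$ vanishes. Then $F_0(z)=(z-\epsilon-\omega\hat\nu)^{-1}$ has sharp poles at $\epsilon_\nu$, which we call the *moments* $m_\nu$. Inserting $F_0$ in $\Sigma$ gives $B_0(\epsilon-x)=-R(x)^*$, where $R=K^{-1}$ and

$$
K(x)=x-\epsilon+h-\sigma(x+\omega\hat\nu),
\tag{5}
$$

$$
\sigma(x)=\Delta\int\frac{f(E)\,dE}{x-E+i0}=\Delta\sum_\alpha\kappa_\alpha\ln\frac D{|x-\mu_\alpha|}-i\pi\Delta f(x).
\tag{6}
$$

The matrix $K$ is symmetric and tridiagonal, so the elements of $R$ are given by continued fractions. For example,

$$
R_{00}=\cfrac1{K_{00}-\cfrac{g\omega^2}{K_{11}-\cfrac{2g\omega^2}{K_{22}-\cdots}}}\,.
$$

For $x<\mu_L$ the matrix $K$ has no null vector. Indeed, $f(x)>0$ would force the component $\nu=0$ to vanish, and the three-term recursion would then remove all the others.

For $x>\mu_L$ the matrix is real and $K'(x)\ge1$, so its eigenvalues increase strictly with $x$. They are all positive at large $x$. As $x\downarrow\mu_L$, the single element $K_{00}$ tends to $-\infty$. Hence $R$ has a finite, nonzero number of simple poles $E_0>E_1>\dots>\mu_L$, with real residues $|u_j\rangle\langle u_j|$. They are fixed by $K(E_j)u_j=0$ and $\langle u_j|K'(E_j)|u_j\rangle=1$. The normalization can be written as

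$$
\langle u_j|u_j\rangle+\Delta\int dE\,f(E)\langle\phi_j(E)|\phi_j(E)\rangle=1,\qquad
\phi_j(E)=(E-E_j-\omega\hat\nu)^{-1}u_j .
\tag{7}
$$

These poles are the *singlets* $s_j$, with energies $z_j=\epsilon-E_j$. The vector $u_j$, with components $u_{j\nu}$, is the amplitude for an empty dot. The vector $\phi_j(E)=F_0(z_j+E)u_j$ is the amplitude for an occupied dot bound to a hole at $E$. Latin indices will label singlets, and Greek indices $\nu,\nu'$ moments.

The leading spectral functions are $A_F^0(z)=\sum_\nu|\nu\rangle\langle\nu|\delta(z-\epsilon_\nu)$ and

$$
A_B^0(\epsilon-x)=\sum_j|u_j\rangle\langle u_j|\delta(x-E_j)+\Delta\sum_\nu f(x+\nu\omega)\,R(x)^*|\nu\rangle\langle\nu|R(x).
\tag{8}
$$

Since $S_B=O(1/M)$, the spectrum $N_B$ has weight of order one only at the poles of $B_0$. Equation (3) then fixes $N_F$ away from the poles of $F_0$. Thus

$$
N_B^0(z)=\sum_jP_j|u_j\rangle\langle u_j|\,\delta(z-z_j),
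\tag{9}
$$

$$
N_F^0(z)=\sum_\nu P_\nu|\nu\rangle\langle\nu|\,\delta(z-\epsilon_\nu)+\Delta\sum_jP_jf(z-z_j)\,|\phi_j(z-z_j)\rangle\langle\phi_j(z-z_j)| .
\tag{10}
$$

By Eq. (7), normalization means $\sum_jP_j+\sum_\nu P_\nu=1$. The weights are otherwise undetermined at this order.

To find them we need the terms of order $1/M$ away from the poles. One iteration of Eqs. (2) and (3) gives

$$
\begin{aligned}
A_F^1(z)&=\frac\Delta M\,F_0(z)\int dE\,\bar f(E)A_B^0(z-E)\,F_0(z),\\
N_B^1(z)&=\frac\Delta M\,B_0(z)\int dE\,\bar f(E)N_F^0(z+E)\,B_0^\dagger(z).
\end{aligned}
\tag{11}
$$

Below, $A_F^1$ is used only for $z\le z_j+\mu_L<\epsilon$, and $N_B^1$ only for $z\ge\epsilon-\mu_L>z_j$. Because $E_j>\mu_L$, neither range contains a pole of the outer propagators.

Let $\Lambda_B=-{\rm Im}\,\Sigma/\pi$ and $\Lambda_F=-{\rm Im}\,\Pi/\pi$. For $X=B,F$ we have $A_X=X^\dagger\Lambda_XX$, and therefore ${\rm tr}\,S_XA_X={\rm tr}\,\Lambda_XN_X$ at every $z$. We integrate this identity over a small interval around a pole. There $S_X$ and $\Lambda_X$ are continuous and of order $1/M$, while $A_X$ and $N_X$ tend to the delta functions above. The result is

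$$
\langle u_j|S_B(z_j)|u_j\rangle=P_j\langle u_j|\Lambda_B(z_j)|u_j\rangle,\qquad
\langle\nu|S_F(\epsilon_\nu)|\nu\rangle=P_\nu\langle\nu|\Lambda_F(\epsilon_\nu)|\nu\rangle .
\tag{12}
$$

Here $S_B$ is evaluated with $N_F^0$, $\Lambda_B$ with $A_F^1$, $S_F$ with $N_B^1$, and $\Lambda_F$ with $A_B^0$. Each of the four then splits into a singlet part and a moment part, according to the two sums in Eq. (8) or (10). After multiplication by $2\pi$, Eq. (12) becomes

$$
\sum_bP_b\,W(b\to a)=P_a\sum_bW(a\to b),
\tag{13}
$$

where $a$ and $b$ run over all singlets and moments, and

$$
W(m_\nu\to s_j)=\Gamma\,\bar f(E_j+\nu\omega)\,u_{j\nu}^2,
\tag{14a}
$$

$$
W(m_\nu\to m_{\nu'})=\Gamma\Delta\int dx\,\bar f(x+\nu\omega)f(x+\nu'\omega)\,|R_{\nu'\nu}(x)|^2,
\tag{14b}
$$

$$
W(s_j\to s_i)=\Gamma\Delta\int dE\,f(E)\bar f(E+E_i-E_j)\,\langle u_i|\phi_j(E)\rangle^2,
\tag{14c}
$$

$$
W(s_j\to m_\nu)=\Gamma\Delta^2\int dE\,dx\,f(E)\bar f(E+x-E_j)f(x+\nu\omega)\,\big|\langle\nu|R(x)|\phi_j(E)\rangle\big|^2 .
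\tag{14d}
$$

In (14a) a singlet forms by emitting one electron above both Fermi levels, where $\bar f=1$. Equations (14b) and (14c) describe cotunneling. In (14d) two incoming electrons break a singlet, and one electron leaves. Although the processes involve different numbers of electrons, all four rates are of order $1/M$. This is why singlets and moments coexist for $M\to\infty$.

We now evaluate Eq. (4). At order $M^0$ the product $N_B^0A_F^0$ gives the Kondo multiplet

$$
\rho^0(E)=\sum_{j\nu}P_j\,u_{j\nu}^2\,\delta(E-E_j-\nu\omega).
\tag{15}
$$

All its lines lie above $\mu_L$, so the current is of order $1/M$. To express it, introduce the total event rate $\mathcal W=\sum_{ab}P_aW(a\to b)$, including the terms $a=b$. For $E<\mu_L$, three products contribute to $2\pi\Delta\rho(E)$:

- $N_B^0A_F^1$ gives the rates out of singlets, (14c) and (14d), with the factor $f(E)$ removed.
- $N_B^1A_F^0$ gives the rates into moments, (14b) and (14d), with the factor $f$ of the last incoming electron removed.
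- $N_F^0A_B^0/M$ gives all four rates with the factor $\bar f$ removed.

In each case the energy in the removed factor is set equal to $E$. Every Fermi factor in Eqs. (14) is removed exactly once. Therefore

$$
\rho(E)=\frac1{2\pi\Delta}\left[\frac{\delta\mathcal W}{\delta f(E)}+\frac{\delta\mathcal W}{\delta\bar f(E)}\right]\qquad(E<\mu_L),
\tag{16}
$$

$$
I=\kappa_L\kappa_R\int_{\mu_R}^{\mu_L}dE\left[\frac{\delta\mathcal W}{\delta f(E)}+\frac{\delta\mathcal W}{\delta\bar f(E)}\right]\equiv\sum_aP_aJ_a .
\tag{17}
$$

The derivatives treat $f$ and $\bar f$ as independent and act only on the factors displayed in Eqs. (14). The coefficient $J_a$ is the current carried while the dot is in state $a$.

The omitted diagrams need a second look. Our levels live for a time of order $M$, and a time integral of that length can cancel a power of $1/M$. Split the vertices of a diagram into clusters separated by times of order $t$, with $\Gamma t\lesssim1$ and $t$ large on all other scales. Between clusters each branch of the contour is in a sharp level. Each tunneling line from one cluster to another decays as $e^{-i\mu_\alpha t}/t$. A cluster with $p$ such lines thus scales as $t^{1-p/2}$, including the integral over its position.

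- A cluster with $p=0$ is a complete scattering event. Its weight is $t/M$, or at most $t/M^2$ if it is a crossing diagram. Equation (13) sums all sequences of the leading events.
- A cluster with $p=1$ turns a singlet into a moment, or the reverse, on one branch. Its phase oscillates at $E_j+\nu\omega-\mu_\alpha>0$, possibly shifted by level spacings. It produces no growth, except at accidental resonances, which we exclude.
- Clusters with $p\ge2$ are at most marginal. A group of them tied by long lines has one free overall time. It therefore contributes at most $1/(Mt)$ to a rate, up to logarithms.

Placing $l\ge1$ events with $p=0$ under the long lines of such a group produces the enhanced crossing diagrams. Their size is $(t/M)^l/(Mt)\lesssim M^{-2}$. They affect the line widths and the rounding of thresholds, on energy scales of order $1/M$. They change Eqs. (14) and (17) only by a relative amount $1/M$ times powers of $\ln M$.

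Equation (13) has exactly one normalized solution. The vector $u_0$ is the lowest eigenvector of a tridiagonal matrix with negative off-diagonal elements, so all $u_{0\nu}$ have the same sign and none vanishes. Also, $\langle u_0|\phi_j(E)\rangle$ is analytic in $E$ and has a nonzero residue at $E_j$. Every state therefore decays into $s_0$ at a positive rate, which gives uniqueness.

For existence we must exclude unbounded heating. Assign the value $\nu\omega$ to $m_\nu$ and $\mu_L-E_j$ to $s_j$. From $m_\nu$, an electron leaves with energy $E$ at the rate $\Gamma\bar f(E)a_\nu(E)$, where $a_\nu(E)=-{\rm Im}\,R_{\nu\nu}(E-\nu\omega)/\pi$ is a probability density. This event raises the assigned value by at most $\mu_L-E$.

Now put $E=y\,\omega\sqrt{g\nu}$ with ${\rm Im}\,y>0$ and let $\nu\to\infty$. Near row $\nu$, the matrix $K(E-\nu\omega)/(\omega\sqrt{g\nu})$ tends to a uniform chain with diagonal $y$ and hopping $-1$. Its inverse stays bounded by $1/{\rm Im}\,y$, so the resolvents converge too. Hence $a_\nu$ tends to the arcsine distribution on $|E|<2\omega\sqrt{g\nu}$. For large $\nu$ the mean drift is then below $\Gamma(V-{\rm const}\sqrt\nu)$. A bounded-below function whose drift is uniformly negative outside a finite set guarantees a stationary distribution (Foster's criterion [16]).

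We first apply the solution to $g=0$. There is one moment and one singlet, with

$$
E_0=\epsilon+\sigma(E_0),\qquad Z\equiv u_{00}^2=\Big[1+\Delta\sum_\alpha\frac{\kappa_\alpha}{E_0-\mu_\alpha}\Big]^{-1}.
$$

In (14d) the Fermi factors force all three electron energies into the bias window. The integral over $E$ is elementary. The ratio $r$ of moment to singlet probability is

$$
r=\kappa_L^2\kappa_R\Delta^2\int_{E_0-V}^{\mu_L}dx\,|R(x)|^2\left[\frac1{E_0-\mu_L}-\frac1{x-\mu_R}\right]
\tag{18}
$$

for $V>E_0-\mu_L$, and $r=0$ otherwise. Equation (17) becomes

$$
I=\frac\Gamma{1+r}\left\{\frac{\kappa_L\kappa_R\Delta Z^2V}{(E_0-\mu_L)(E_0-\mu_R)}+r\left[(1+\kappa_R)Z+\kappa_L\kappa_R\Delta\int_{\mu_R}^{\mu_L}dx\,|R(x)|^2\right]\right\}.
\tag{19}
$$

The factor $1+\kappa_R$ can be checked by counting charge. A break-up delivers one electron to the right reservoir, and the next formation delivers another with probability $\kappa_R$.

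The first term of Eq. (19), taken with unit weight, is the saddle-point current of Ref. [11]. The last term, taken with unit weight, is the large-$M$ limit of the current of Ref. [1]. The latter gives a conductance that vanishes logarithmically as $V\to0$, at any level position. This minimum belongs to a state that is unoccupied at small bias.

At fixed $T>0$ the function $f$ has no upper edge. Then $R$ has no real poles, and the same derivation leaves only the moments. For $g=0$ the result of Ref. [1] is therefore the correct large-$M$ limit at $T>0$, and the limits $T\to0$ and $M\to\infty$ do not commute. For $g>0$, its self-energy at large $M$ is the projection of Eq. (5) on the ground state of $h$. The boson lines it omits are not suppressed by $1/M$.

In the Kondo limit Eq. (19) is universal, and it also holds with bosons. Take $\kappa_L=\kappa_R$ and $\mu_{L,R}=\pm V/2$. Let $T_K=De^{(\epsilon-g\omega)/\Delta}$ tend to zero at fixed $\omega$, $g$, $\Delta$ and $V/T_K$. The block $\nu\ge1$ of $K$ then grows as $\Delta\ln(\omega/T_K)$ and decouples. In the bias window we are left with

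$$
K=\tfrac12\Delta\,[\ell(x)+i\pi],\qquad \ell(x)=\ln\frac{V^2/4-x^2}{T_K^2}.
$$

The singlet has $E_0=\sqrt{T_K^2+V^2/4}$ and $Z=T_K^2/(\Delta E_0)$. Its binding energy $E_0-V/2$ is the strong-coupling scale of Ref. [8]. With $G_0=\pi/2M$, which is $\pi^2e^2/Mh$ in ordinary units, we obtain

$$
\frac I{G_0}=\frac1{1+r}\left\{\frac{VT_K^2}{E_0^2}+r\left[\frac{6T_K^2}{E_0}+\int_{-V/2}^{V/2}\frac{4\,dx}{\ell(x)^2+\pi^2}\right]\right\},
\tag{20}
$$

$$
r=\frac12\int_{E_0-V}^{V/2}\frac{dx}{\ell(x)^2+\pi^2}\left[\frac1{E_0-V/2}-\frac1{x+V/2}\right].
\tag{21}
$$

Here $r=0$ until $E_0=3V/2$, that is, up to

$$
V_c=T_K/\sqrt2 .
\tag{22}
$$

Below $V_c$ the current is $G_0V/(1+V^2/4T_K^2)$, whose cubic term agrees with the large-$M$ limit of Ref. [6]. Above $V_c$ the saddle point is wrong even for $M\to\infty$: it would give a current falling as $1/V$. Instead, $r\simeq V^2/[8T_K^2\ln^2(V/T_K)]$ at large bias, and $I\simeq G_0V/\ln^2(V/T_K)$, which is the weak-coupling form [8]. Equation (20) gives the whole crossover between these limits.

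Next we determine the sign of the zero-bias anomaly for arbitrary $\epsilon$, $g$ and $\omega$, again for a symmetric junction. At small bias no rate leads out of $s_0$. Hence

$$
I=G_0\int_{-V/2}^{V/2}dE\,b(E)^2,\qquad b(E)=\Delta\langle u_0|(E_0+\omega\hat\nu-E)^{-1}|u_0\rangle .
$$

Let $Q(x)=(x+\omega\hat\nu)^{-1}$, and define the equilibrium quantities $\tau_k=\Delta\langle u_0|Q(E_0)^k|u_0\rangle$. By Eq. (7), $\tau_1$ is the dot occupation $n$.

The bias adds $-\eta\Delta Q^2$ to $K$, with $\eta=V^2/8$. To find its effect on $b(0)$, we also add $\xi\Delta Q$. First-order perturbation theory gives

$$
\partial_\xi E_0=-b(0),\qquad \partial_\eta E_0=\Delta\langle u_0|Q^2|u_0\rangle .
$$

To first order, the $\xi$ term shifts both $x$ and $\epsilon$ by $\xi$ in Eq. (5). The $\xi$ derivative of the second expression is therefore $\partial_\epsilon\tau_2+2\tau_3$. Equating the mixed derivatives, we find

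$$
b(E)=n+\tau_2E+\tau_3E^2-\eta\,(\partial_\epsilon\tau_2+2\tau_3)+\dots,
$$

and thus

$$
\frac{dI}{dV}=G_0\Big[n^2+\tfrac14CV^2+\dots\Big],\qquad C=\tau_2^2-4n\tau_3-3n\,\partial_\epsilon\tau_2 .
\tag{23}
$$

The first term is the value required by the Friedel sum rule. The anomaly is a maximum if $C<0$ and a minimum if $C>0$. For a deep level $\tau_k\simeq T_K^{1-k}$ and $C\simeq-3/T_K^2$. For a high level $\tau_k\simeq\Delta/E_0^k$ and $C\simeq3\Delta^2/E_0^4$. The inversion predicted in Ref. [1] therefore occurs for every $g$ and $\omega$, but both anomalies are quadratic in $V$.

For $g=0$ we have $n=\Delta/(\Delta+E_0)$, $\tau_k=n/E_0^{k-1}$ and $\partial_\epsilon E_0=1-n$. Then

$$
C=\frac{3n^2}{E_0^2}\,(1-3n+n^2),
\tag{24}
$$

and the anomaly inverts exactly once, at $n=(3-\sqrt5)/2$.

As an independent check, one can insert the large-$M$ equilibrium susceptibilities in the Fermi-liquid formula of Ref. [7]. In its notation they are $\chi_{\sigma\sigma}=n/(ME_0)$, $\Theta_{\rm I}=-2$ and $\widetilde\Theta_{\rm II}=3n-n^2$, and they reproduce Eq. (24). The coefficient given in Ref. [11] uses the Kondo-limit shift of the resonance and agrees with Eq. (24) at $n=1$.

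Finally, the Fermi factors in Eqs. (14) show that the boson opens three kinds of inelastic threshold. Let $\delta>0$ be the excess of $V$ over the threshold.

*(i)* At $V=E_j-E_i$ the dressed oscillator is excited while the singlet stays intact. The rate is linear in $\delta$, so $dI/dV$ has a step. If a second singlet exists, the first threshold is of this kind, with

$$
W(s_0\to s_1)=\Gamma\Delta\kappa_L\kappa_R\langle u_1|\phi_0(\mu_L)\rangle^2\,\delta .
$$

When $s_1$ can decay only to $s_0$, the current gains the term

$$
W(s_0\to s_1)\left[1+\frac{J_{s_1}-J_{s_0}}{W(s_1\to s_0)}\right].
$$

The second part is the effect of heating, and it is of the same order as the first.

*(ii)* At $V=E_j+\nu\omega-\mu_L$ a singlet breaks up into $m_\nu$. The phase space is proportional to $\delta^2$. The element $K_{\nu\nu}$ diverges logarithmically at the threshold, so the rate starts as $\delta^2/\ln^2\delta$.

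*(iii)* At $V=k\omega$, with $k=1,2,\dots$, a moment emits $k$ bosons. These are the satellites of Ref. [1]. At leading order they are absent as long as no moment is occupied. Both $K_{\nu\nu}$ and $K_{\nu+k,\nu+k}$ diverge at the threshold, so the rate starts as $\delta/\ln^4\delta$.

For the first satellite, $R_{10}=\sqrt g\,\omega/(K_{00}K_{11})$ to lowest order in $g$. For a symmetric junction with $T_K,\delta\ll\omega\ll\Delta$, Eq. (14b) then gives

$$
W(m_0\to m_1)=\frac{8\pi g\omega^2}{M\Delta^2}\int_0^\delta\frac{ds}{\big[\ln^2\frac{\omega s}{T_K^2}+\pi^2\big]\big[\ln^2\frac{\omega(\delta-s)}{T_K^2}+\pi^2\big]} .
\tag{25}
$$

This is also the inelastic current through the state $m_0$. The satellite thus has its own energy scale, $T_K^2/\omega$. At finite $M$ it is resolved only if this scale exceeds the rates (14).

In summary, at large degeneracy the biased Anderson model with a boson mode reduces to a rate equation between Kondo singlets and unscreened moments, with all rates given by one tridiagonal resolvent. This yields the spectral density and the current at every voltage. It fixes the inversion of the zero-bias anomaly and the positions and onsets of the satellites. It also shows that the Fermi-liquid and weak-coupling regimes are joined through a sharp threshold, at which the current begins to break the singlet.
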